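\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\re}{Re}

\title[Polynomial configurations and dominant monomials]{Polynomial configurations over local fields via dominant monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F=(f_1,\dots,f_m)$ be a polynomial curve over $\RR$ or $\QQ_p$ which lies in no affine hyperplane. Bardestani and Mallahi-Karai proved that, for large $a$, a Borel set with no difference of the form $F(s)$, $a\le\log\|s\|\le T$, has upper density $O(1/(T-a))$. We give a short self-contained proof. After a bounded number of scales are discarded, the oscillatory integrals which arise are handled by one integration by parts over $\RR$ and by the orthogonality of characters over $\QQ_p$. The resulting bound is $7n/(T-a)$, where $n$ is the degree of $F$. In a separate final section we show that the true rate of decay is exponential in $T-a$.
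\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this note is to give a simple proof of a theorem of Bardestani and Mallahi-Karai~\cite{BM} on Cayley graphs generated by real and $p$-adic polynomial curves.

Given an abelian group $\Gamma$ and a set $S=-S\subseteq\Gamma\setminus\{0\}$, the \textbf{Cayley graph} $\Cay(\Gamma,S)$ joins two elements of $\Gamma$ when their difference lies in $S$. If $\Gamma$ is a topological group, the \textbf{Borel chromatic number} of this graph is the least number of Borel sets, each spanning no edge, which cover $\Gamma$. Falconer~\cite{Fal} studied measurable colorings for the unit sphere of $\RR^m$. Fourier analytic bounds for the density of a color class were developed by de Oliveira and Vallentin~\cite{OV} and by Bachoc, DeCorte, de Oliveira and Vallentin~\cite{BDOV}. Bardestani and Mallahi-Karai applied this method to unbounded algebraic sets over $\RR$ and $\QQ_p$, first to quadrics~\cite{BM0} and then to polynomial curves~\cite{BM}. Related continuous analogues of the Furstenberg--S\'ark\"ozy theorem, for polynomials without constant term, have since been obtained by Krause, Mirek, Peluse and Wright~\cite{KMPW} and by Chen and Miao~\cite{CM}.

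\subsection{Notation}
We let $\K$ be $\RR$ or $\QQ_p$, and put $q=e$ or $q=p$ accordingly. The symbol $\|\cdot\|$ stands for the absolute value of $\K$, and also for the Euclidean norm on $\RR^m$ or the maximum norm on $\QQ_p^m$. We write $B_r$ for the closed ball of radius $r$ about the origin, and $|A|$ for the Haar measure of $A$, normalized to be Lebesgue measure on $\RR^m$ and to give $\ZZ_p^m$ measure one. A Borel set $I\subseteq\K^m$ is \textbf{independent} in $\Cay(\K^m,S)$ if $(I-I)\cap S=\emptyset$. The \textbf{upper density} and the \textbf{independence ratio} are
\[
\overline d(I)=\limsup_{r\to\infty}\frac{|I\cap B_r|}{|B_r|},
\qquad
\bar\alpha(\Cay(\K^m,S))=\sup\{\overline d(I): I \text{ independent}\}.
\]
Let $\psi(x)=e^{2\pi i x}$ if $\K=\RR$, and let $\psi$ be an additive character with kernel $\ZZ_p$ if $\K=\QQ_p$. The Fourier transform of a finite measure on $\K^m$ is $\widehat\mu(\xi)=\int\psi(-\xi\cdot x)\dd\mu(x)$, and similarly for functions.

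\subsection{Main results}
Fix $f_1,\dots,f_m\in\K[x]$ such that $1,f_1,\dots,f_m$ are linearly independent over $\K$. Put $F=(f_1,\dots,f_m)$ and $n=\max_k\deg f_k$. For $T>a$ let
\[
S_{a,T}=\{\pm F(s): s\in\K,\ q^a\le\|s\|\le q^T\}\setminus\{0\}.
\]
As in~\cite{BM}, the parameters $a$ and $T$ are integers when $\K=\QQ_p$.

\begin{theorem}\label{main}
There is $a_0\ge0$, depending only on $F$, such that for all $T>a>a_0$,
\[
0<\bar\alpha(\Cay(\K^m,S_{a,T}))\le\frac{7n}{T-a}.
\]
\end{theorem}

This is~\cite[Theorem 1.2]{BM}, with $7n$ in place of a constant depending on the polynomials. In particular, our constant is independent of $p$. Since upper density is finitely subadditive, we recover the application to colorings.

\begin{corollary}
For $T>a>a_0$, the Borel chromatic number of $\Cay(\K^m,S_{a,T})$ is at least $(T-a)/(7n)$.
\end{corollary}

We now explain the proof and compare it with earlier arguments. From~\cite{BM} we keep the plan of applying a Hoffman bound to the image of the measure $\mathrm{d}s/\|s\|$ under $F$. The task is then to bound $\re\int\psi(P(s))\dd s/\|s\|$ from below, uniformly over the phases $P=\xi\cdot F$. Over $\RR$, this is done in~\cite{BM} by separating two ranges of frequencies. In each range, linear identities among the derivatives of the phase lead to a partition on which van der Corput's lemma, of some order up to $n$, applies. Over $\QQ_p$ a different argument is used, which combines a linear change of coordinates, induction on $m$, and the $p$-adic van der Corput lemma of Rogers~\cite{Rog}. It is noted in~\cite[Section 3]{BM} that the real estimate also follows, after further reductions, from work of Nagel and Wainger. One could also sum over scales the bounds of van der Corput and Hua, in the form~\cite[(3.1)]{KMPW}. All these routes rest on estimates which remain valid near the stationary points of the phase.

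Our observation is that no such estimate is needed. Each scale $\|s\|\asymp q^t$ carries bounded mass, so we can afford to discard $O(n)$ scales, chosen in terms of $P$. At every other scale, one monomial of
\[
1+sP'(s)
\]
dominates the rest. If it is the constant $1$, then $P$ is small and the integrand has nonnegative real part. Otherwise the phase oscillates and has no stationary point. The same decomposition serves both fields and all frequencies, and Plancherel's theorem is the only tool beyond calculus and linear algebra.

Decomposition according to a dominant monomial is a familiar device in real harmonic analysis; see Carbery, Ricci and Wright~\cite{CRW}, Li and Xiao~\cite{LX}, and Guo~\cite[Section 2]{Guo}. The vanishing of $p$-adic integrals with nonstationary phase is also classical; compare~\cite[Lemma 3.2]{Clu}. We prove what we use of both.

Sections~\ref{sec:ratio} and~\ref{sec:osc} contain the whole proof of Theorem~\ref{main}. Section~\ref{sec:decay} is a supplement, which shows what is gained by estimating the discarded scales and changing the measure.

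\begin{theorem}\label{exp}
Let $a_0$ be as in the proof of Theorem~\ref{main}. There are $\varepsilon>0$, depending only on $n$ and $\K$, and $c>0$, depending only on $F$, such that for all $T>a>a_0$,
\[
c\,q^{-mn(T-a)}\le\bar\alpha(\Cay(\K^m,S_{a,T}))\le q^{-\varepsilon\lfloor T-a\rfloor}.
\]
\end{theorem}

The closest results known to us are those of Kuca, Orponen and Sahlsten~\cite{KOS} and of Bruce and Pramanik~\cite{BP}, who find differences on a real curve in sets of nearly full Hausdorff dimension, and Bukh's exponential bound for sets avoiding many widely spaced distances~\cite{Buk}.

\section{Two bounds for the independence ratio}\label{sec:ratio}

In this section $S\subseteq\K^m\setminus\{0\}$ is compact and symmetric. The first lemma is the Hoffman bound of~\cite{BDOV}, in essentially the form of~\cite[Theorem 2.6]{BM}. We prove it directly by the usual balanced function argument.

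\begin{lemma}\label{hoffman}
Let $\mu$ be a finite positive Borel measure on $S$, and suppose that $\re\widehat\mu\ge-\beta$ on $\K^m$, where $\beta>0$. Then $\bar\alpha(\Cay(\K^m,S))\le\beta/(\beta+\mu(S))$.
\end{lemma}

\begin{proof}
Let $I$ be independent with $\overline d(I)>0$. Put $A=I\cap B_r$, $\delta=|A|/|B_r|$ and $g=\one_A-\delta\one_{B_r}$. For $y\in S$ the sets $A$ and $A-y$ are disjoint, so
\[
\int g(x+y)g(x)\dd x=-\delta|A\cap(B_r+y)|-\delta|A\cap(B_r-y)|+\delta^2|B_r\cap(B_r-y)|.
\]
Since $S$ is bounded, $|B_r\mathbin{\triangle}(B_r+y)|=o(|B_r|)$ as $r\to\infty$, uniformly for $y\in S$. The right side is therefore $(-\delta^2+o(1))|B_r|$. Integrating against $\mu$ and using Plancherel's theorem, we get
\[
(-\delta^2\mu(S)+o(1))|B_r|=\int|\widehat g(\xi)|^2\re\widehat\mu(\xi)\dd\xi\ge-\beta\int g^2=-\beta\delta(1-\delta)|B_r|.
\]
Let $r\to\infty$ along a sequence for which $\delta\to\overline d(I)$. This gives $\overline d(I)\mu(S)\le\beta(1-\overline d(I))$, as required.
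\end{proof}

\begin{lemma}\label{packing}
If $0<\rho\le\|y\|\le R$ for all $y\in S$, then $\bar\alpha(\Cay(\K^m,S))\ge|B_{\rho/3}|/(2R)^m>0$.
\end{lemma}

\begin{proof}
Let $X$ be the lattice $2R\,\ZZ^m$ if $\K=\RR$, and a set of representatives for the cosets of the subgroup $B_{2R}$ if $\K=\QQ_p$. Distinct points of $X$ are at least $2R$ apart. Hence the distance between two points of $X+B_{\rho/3}$ is less than $\rho$ or greater than $R$, and this set is independent. Its density is $|B_{\rho/3}|/(2R)^m$ over $\RR$. Over $\QQ_p$ it is $|B_{\rho/3}|/|B_{2R}|$, and $|B_{2R}|\le(2R)^m$.
\end{proof}

\section{Oscillatory integrals with a dominant monomial}\label{sec:osc}

If $\K=\RR$, let $\sigma_t$ be the unit mass at $e^t$, and let $\mathrm{d}t$ be Lebesgue measure on $\RR$. If $\K=\QQ_p$, let $\sigma_t$ be Haar measure on the sphere $\|s\|=p^t$, scaled to have mass one, and let $\mathrm{d}t$ be counting measure on $\ZZ$. In both fields, every positive integer $k$ satisfies
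\begin{equation}\label{integers}
\|k\|\ge q^{1-k}.
\end{equation}

\begin{proposition}\label{osc}
Let $T>a$, and let $P(s)=c_0+c_1s+\dots+c_ns^n\in\K[s]$ satisfy
\begin{equation}\label{constant}
\|c_0\|\le\max_{1\le k\le n}\|c_k\|q^{ka}.
\end{equation}
Put $J(t)=\int\psi(P(s))\dd\sigma_t(s)$. Then
\[
\int_{[a,T]}\re J(t)\dd t\ge-7n.
\]
\end{proposition}

\begin{proof}
Write $1+sP'(s)=\sum_{k=0}^nb_ks^k$, so that $b_0=1$ and $b_k=kc_k$ for $k\ge1$. For those $k$ with $b_k\neq0$, consider the affine functions
\[
\ell_k(t)=\log_q\|b_k\|+kt\qquad(t\in\RR).
\]
Their maximum $\ell$ is convex and piecewise linear with slopes in $\{0,\dots,n\}$, so it has at most $n$ corners. Let $D_j$ be the set of $t\in[a,T]$ such that $\ell=\ell_j$ on all of $[t-3,t+3]$. The $D_j$ are disjoint closed intervals, possibly empty. Every other point of $[a,T]$ is at distance less than $3$ from a corner. These points have $\mathrm{d}t$-measure at most $6n$, and so they contribute at least $-6n$ to the integral. It remains to show that $D_0$ contributes at least $0$, and that each $D_j$ with $j\ge1$ contributes at least $-1$.

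Let $t\in D_j$ and put $M=\|b_j\|q^{jt}$. The inequality $\ell_k\le\ell_j$, used at $t+3$ when $k>j$ and at $t-3$ when $k<j$, gives
\begin{equation}\label{dominant}
\|b_k\|q^{kt}\le q^{-3|k-j|}M\qquad(0\le k\le n).
\end{equation}
If $j=0$ then $M=1$. If $j\ge1$, taking $k=0$ shows that $M\ge q^3$.

\smallskip\noindent\emph{Small phase: $j=0$.}
Let $\|s\|=q^t$. By~\eqref{integers} and~\eqref{dominant} we have $\|c_ks^k\|\le q^{-2k-1}$ for $k\ge1$. Since $t\ge a$, condition~\eqref{constant} then gives $\|c_0\|\le q^{-3}$. Over $\QQ_p$ it follows that $P(s)\in\ZZ_p$. Over $\RR$ it follows that $|P(s)|\le e^{-3}+\sum_{k\ge1}e^{-2k-1}<1/4$. In either case $\re J(t)\ge0$.

\smallskip\noindent\emph{Real oscillating phase: $j\ge1$ and $\K=\RR$.}
Put $\Phi(t)=P(e^t)$, so that
\[
\Phi'(t)=\sum_{k=1}^nb_ke^{kt},\qquad \frac{\Phi''(t)}{j}=\sum_{k=1}^n\frac kj\,b_ke^{kt}.
\]
We have $k/j\le1+|k-j|$ and $2\sum_{d\ge1}(1+d)e^{-3d}<1/2$. Thus, by~\eqref{dominant}, both sums differ from $b_je^{jt}$ by less than $M/2$. Hence $\Phi'$ and $\Phi''$ have the sign of $b_j$ throughout $D_j$, and $|\Phi'|\ge1$ there. So $1/\Phi'$ is monotone, of constant sign and bounded by $1$ in absolute value, and integration by parts gives
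\[
\Bigl|\int_{D_j}\re J(t)\dd t\Bigr|
=\frac1{2\pi}\Bigl|\int_{D_j}\frac{(\sin2\pi\Phi)'}{\Phi'}\dd t\Bigr|
\le\frac1{2\pi}\Bigl(2+\int_{D_j}\bigl|(1/\Phi')'\bigr|\dd t\Bigr)\le\frac3{2\pi}<1.
\]

\smallskip\noindent\emph{$p$-adic oscillating phase: $j\ge1$ and $\K=\QQ_p$.}
We show that $J(t)=0$ for every integer $t\in D_j$. Let $\|s\|=p^t$. By~\eqref{dominant} and the ultrametric inequality, $\|sP'(s)\|=M$. Let $\|v\|\le p/M$, so that in particular $\|v\|\le p^{-2}$. The binomial theorem gives
\[
P(s+sv)=P(s)+v\,sP'(s)+\sum_{2\le l\le k\le n}\binom{k-1}{l-1}b_ks^k\,\frac{v^l}{l}.
\]
By~\eqref{integers} and~\eqref{dominant}, each term of the last sum has norm at most
\[
M\|v\|\cdot\|v\|^{l-1}\cdot p^{l-1}\le p\cdot p^{-2(l-1)}\cdot p^{l-1}\le1,
\]
so it lies in the kernel of $\psi$. Multiplication by the unit $1+v$ preserves $\sigma_t$, and therefore
\[
J(t)=\int\psi(P(s))\,\psi(v\,sP'(s))\dd\sigma_t(s).
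\]
Now average over the ball $\|v\|\le p/M$. For each $s$, the element $v\,sP'(s)$ is uniformly distributed on the group $p^{-1}\ZZ_p$, on which $\psi$ is nontrivial. Hence $J(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\xi\in\K^m$ write $\xi\cdot F(s)=c_0+c_1s+\dots+c_ns^n$. Since $1,f_1,\dots,f_m$ are linearly independent, the linear map $\xi\mapsto(c_1,\dots,c_n)$ is injective. Thus $c_0$ is a fixed linear combination of $c_1,\dots,c_n$, and $\|c_0\|\le L\max_{k\ge1}\|c_k\|$ with $L$ depending only on $F$. Choose $a_0\ge0$ so that $q^{a_0}\ge L$ and $f_1$ has no zero with $\|s\|\ge q^{a_0}$.

Let $T>a>a_0$. Then $S_{a,T}$ is compact and avoids the origin, so the independence ratio is positive by Lemma~\ref{packing}. Let $\mu$ be the image under $F$ of the measure $\int_{[a,T]}\sigma_t\dd t$. It is carried by $S_{a,T}$ and has mass at least $T-a$. Every $P=\xi\cdot F$ satisfies~\eqref{constant}, so Proposition~\ref{osc} gives $\re\widehat\mu(\xi)\ge-7n$ for all $\xi$. By Lemma~\ref{hoffman}, the independence ratio is at most $7n/(7n+T-a)$.
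\end{proof}

\section{Some remarks on the rate of decay}\label{sec:decay}

To prove Theorem~\ref{exp} we give the scales geometrically increasing weights, as de Oliveira and Vallentin~\cite{OV} did for widely spaced distances. A single scale may now carry much of the mass, so none can be discarded, and we need a weak form of the bounds of van der Corput and Hua. The use of Lagrange interpolation in its proof is classical; see for instance~\cite[Section 4]{Par}. In this section implied constants depend only on $n$ and $\K$. We put $U=\{u\in\K:1\le\|u\|\le q\}$, and note that $|\psi(x)-1|\le2\pi\|x\|$ in both fields.

\begin{lemma}\label{decay}
Let $Q(u)=\sum_{j=0}^nd_ju^j\in\K[u]$ and $M=\max_{j\ge1}\|d_j\|>0$. Then
\[
\Bigl|\int_U\psi(Q(u))\dd u\Bigr|\ll M^{-1/(3n)}.
\]
\end{lemma}

\begin{proof}
We may assume that $M\ge1$. Put $\eta=M^{-1/(3n)}$ and $\rho=M^{-2/3}$. If $u_1,\dots,u_n\in U$ have mutual distances greater than $\eta$, Lagrange's formula for $Q'$ gives $M\ll\eta^{1-n}\max_k\|Q'(u_k)\|$. So for a small constant $\gamma>0$, the set
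\[
E=\{u\in U:\|Q'(u)\|<\gamma\eta^{n-1}M\}
\]
contains no $n$ such points. It is therefore covered by at most $n-1$ balls of radius $\eta$, and $|E|\ll\eta$.

For $\|h\|\le\rho$ we have $|U\mathbin{\triangle}(U+h)|\ll\rho$, and $\|Q(u+h)-Q(u)-hQ'(u)\|\ll M\rho^2$ on $U$. Hence
\[
\int_U\psi(Q(u))\dd u=\int_U\psi(Q(u))\,\psi(hQ'(u))\dd u+O(\rho+M\rho^2).
\]
In both fields, the mean of $\psi(hx)$ over the ball $\|h\|\le\rho$ is $O(1/(\rho\|x\|))$ for $x\ne0$. Averaging over $h$, and using the trivial bound on $E$, we obtain
\[
\Bigl|\int_U\psi(Q(u))\dd u\Bigr|\ll|E|+\frac1{\rho\eta^{n-1}M}+\rho+M\rho^2\ll\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exp}]
On $\|s\|\ge q^{a_0}$ the ratio $\|F(s)\|/\|s\|^n$ lies between two positive constants depending on $F$. The lower bound thus follows from Lemma~\ref{packing}.

For the upper bound we may assume that $N=\lfloor T-a\rfloor\ge1$. For $0\le k<N$ choose $s_k\in\K$ with $\|s_k\|=q^{a+k}$, and let $\mu_k$ be the image of the uniform probability measure on $U$ under $u\mapsto F(s_ku)$. It is carried by $S_{a,T}$. Fix $\xi\in\K^m$, write $P(s)=\xi\cdot F(s)=\sum_jc_js^j$, and put $M_k=\max_{j\ge1}\|c_js_k^j\|$. Then $M_{k+1}\ge qM_k$.

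By~\eqref{constant} we have $\|P(s_ku)\|\ll M_k$ on $U$. Hence there is $\kappa=\kappa(n,\K)>0$ such that $\re\widehat{\mu_k}(\xi)\ge1/2$ whenever $M_k\le\kappa$. The indices with $M_k\le\kappa$ form an initial segment $0\le k<k_0$, where $0\le k_0\le N$. For $k_0\le k<N$ we have $M_k\ge\kappa q^{k-k_0}$, and Lemma~\ref{decay} gives
\[
|\widehat{\mu_k}(\xi)|\le C\theta^{k-k_0},\qquad\theta=q^{-1/(3n)},\quad C=C(n,\K).
\]
Choose $w=q^\varepsilon\in(1,1/\theta)$ so close to $1$ that $C/(1-w\theta)\le1/(2(w-1))$. This choice depends only on $n$ and $\K$. The measure $\mu=\sum_{k<N}w^k\mu_k$ has mass $(w^N-1)/(w-1)$, and
\[
\re\widehat\mu(\xi)\ge\frac{w^{k_0}-1}{2(w-1)}-\frac{Cw^{k_0}}{1-w\theta}\ge-\frac1{2(w-1)}.
\]
By Lemma~\ref{hoffman}, the independence ratio is at most $1/(2w^N-1)\le w^{-N}$.
\end{proof}

We have not tried to optimize either exponent in Theorem~\ref{exp}.

\begin{question}
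For fixed $a>a_0$, does $T^{-1}\log_q\bar\alpha(\Cay(\K^m,S_{a,T}))$ converge as $T\to\infty$? If so, how does the limit depend on $F$ and $\K$?
\end{question}

\end{document}
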